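\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Coboundary expanders without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we show that the coboundary expansion of a simplicial complex of dimension $d\geq 2$ does not imply a uniform spectral gap for its Hodge Laplacian. Both notions refer to the coboundary operator
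\[
\delta :C^{k}\rightarrow C^{k+1}
\]
and to an inequality of the form
\begin{equation}
\Vert \delta f\Vert \geq c\,\dist(f,B^{k}),  \label{basic}
\end{equation}
where $B^{k}$ is the space of coboundaries. For real cochains and the Euclidean norm, (\ref{basic}) expresses a spectral gap. For cochains over $\F_{2}$ and the Hamming norm, it is the \emph{coboundary expansion} of Linial and Meshulam \cite{LM} and Gromov \cite{Gr}. On graphs the two properties are equivalent by the discrete Cheeger inequality.

Dotterrer and Kahle \cite{DK} asked whether this equivalence survives in higher dimensions. Gundert and Wagner \cite{GW} proved that a spectral gap does not imply coboundary expansion. In the other direction, Steenbergen, Klivans and Mukherjee \cite{SKM} found a sequence of $d$-balls, the $j$-th of which has expansion at least $1/j$ and spectral gap at most $d^{1-j}$. This excludes a polynomial Cheeger inequality. It is sometimes quoted as settling the matter, but the bound on the expansion tends to $0$ as well. Accordingly, the following was stated as open in \cite{GW}.

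\medskip\noindent\textbf{Problem.} Are there complexes whose coboundary expansion is bounded away from zero while their spectral gap tends to zero?\medskip

We prove that there are, in each of three standard settings.

For complexes with \emph{complete skeleton} we give explicit examples in all dimensions $d\geq 2$. Their expansion over every abelian group is at least $1-o(1)$, which is asymptotically the largest possible value over $\F_2$ (Theorem \ref{Tcomplete}).

For complexes with \emph{expanding links} there is an obstruction: if the random walks on all vertex links of a $2$-complex have second eigenvalue at most $\gamma <\frac{1}{2}$, then Garland's method \cite{Ga} gives the gap $1-2\gamma$. We construct almost regular examples with $\gamma$ arbitrarily close to $\frac{1}{2}$ (Theorem \ref{Tlinks}). Hence, coboundary expansion does not allow any relaxation of Garland's condition.

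For complexes of \emph{bounded degree} with $n$ vertices we obtain coboundary expanders over $\F_{2}$ whose gaps in all degrees $1\leq k\leq d-1$ are at most $e^{-cn}$ (Theorem \ref{Tfinite}, Corollary \ref{Cexp}). This rate is optimal. We also show that (\ref{basic}) can hold uniformly over all abelian groups and in $\ell ^{p}$ for each $p\neq 2$, and still fail for $p=2$ (Theorem \ref{Tlp}).

The constructions rest on two mechanisms.

(I) A real cochain can decay geometrically along a tree of linear relations, whereas the Hamming norm only sees that its support keeps growing.

(II) An integer cochain of size $N$ can have a coboundary of size $1$ that is non-zero on a fixed proportion of the simplices. Such a cochain is almost closed in $\ell ^{2}$, but far from closed in the Hamming norm.

Section \ref{SecDef} fixes the notation. Sections \ref{SecComplete} and \ref{SecBounded} use (I) for complexes with complete skeleton and of bounded degree, respectively. Section \ref{SecLinks} uses (II) for complexes with expanding links. These three sections are independent of each other.

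\section{Expansion and spectral gap}\label{SecDef}

Let $X$ be a finite simplicial complex, $X_{k}$ the set of its $k$-simplices, and $A$ an abelian group. Denote by $C^{k}$, $Z^{k}$, $B^{k}$ the groups of $k$-cochains, cocycles and coboundaries with values in $A$, where $B^{0}$ consists of the constants. The \emph{Hamming norm} $|f|$ is the number of simplices on which $f\neq 0$.

\begin{definition}
Set
\[
h_{k}(X;A)=\inf_{f\in C^{k}\setminus B^{k}}\frac{|\delta f|}{\min_{b\in B^{k}}|f-b|},
\]
where $\inf \emptyset =\infty$. Define $h_{k}(X;\ell ^{p})$ in the same way, using real cochains and the $\ell ^{p}$-norm, $1\leq p\leq \infty$. The \emph{spectral gap} is $\lambda _{k}(X)=h_{k}(X;\ell ^{2})^{2}$.
\end{definition}

Thus $\lambda _{k}(X)$ is the smallest eigenvalue of the Hodge Laplacian $\Delta _{k}=\delta \delta ^{\ast }+\delta ^{\ast }\delta$ on the orthogonal complement of $B^{k}$. We use two standard facts (see, for example, \cite[Sections 3 and 9]{GLYZ}). The positive eigenvalues of $\delta ^{\ast }\delta |_{C^{k}}$ are eigenvalues of $\Delta _{k}$, and on the full simplex with $n$ vertices we have
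\begin{equation}
\Delta _{k}=n\,\mathrm{id}\quad \text{for }k\geq 1.  \label{simplex}
\end{equation}

Let $X$ be pure of dimension $d$. For $\sigma \in X_{d-1}$, let $\deg \sigma$ be the number of $d$-simplices containing $\sigma$. Two normalizations of the top expansion constant are in use, the uniform and the weighted one:
\begin{align*}
h^{u}(X;A)&=\frac{|X_{d-1}|}{|X_{d}|}\,h_{d-1}(X;A),\\
h^{w}(X;A)&=\inf_{f\notin B^{d-1}}\frac{(d+1)\,|\delta f|}{\min_{b\in B^{d-1}}\sum_{\sigma :f(\sigma )\neq b(\sigma )}\deg \sigma }.
\end{align*}
The gap of the normalized Laplacian is
\[
\lambda ^{w}(X)=\inf_{f\notin B^{d-1}}\frac{\Vert \delta f\Vert _{2}^{2}}{\min_{b\in B^{d-1}}\sum_{\sigma }(f(\sigma )-b(\sigma ))^{2}\deg \sigma }\leq \lambda _{d-1}(X).
\]
For pure complexes with bounded vertex degrees, the normalized and unnormalized quantities agree up to constant factors.

\section{Complexes with complete skeleton}\label{SecComplete}

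Fix $d\geq 2$ and $L\geq 2$. Set $r_{i}=2$ for $0\leq i<L$ and $r_{L}=L$. We build a complex $K$ starting from one $(d-1)$-simplex, which is said to have \emph{generation} $0$. For $i=0,\dots ,L$, attach to each $(d-1)$-simplex $\sigma$ of generation $i$ exactly $r_{i}$ simplices $\sigma \cup \{v\}$, each with its own new vertex $v$. The $d$ new $(d-1)$-faces of such a simplex have generation $i+1$. (Stacked balls, which correspond to $r_i=1$, appear in \cite{SKM}.) We call the faces of generations $0,\dots ,L$ \emph{free}.

Let $n_{0}$ be the number of vertices of $K$. Add further vertices to obtain a set $V$ of size $n\geq 2dn_{0}$, and fix a vertex $o\in V$ outside $K$. The complex $X$ consists of
\begin{itemize}
\item all simplices on $V$ of dimension at most $d-1$;
\item the $d$-simplices of $K$;
\item the simplices $\{o\}\cup \sigma$, for all non-free $(d-1)$-simplices $\sigma \not\ni o$.
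\end{itemize}
It is pure of dimension $d$.

\begin{theorem}\label{Tcomplete}
For every abelian group $A$, each of the numbers $h_{d-1}(X;A)$, $h^{u}(X;A)$, $h^{w}(X;A)$ is at least $\frac{L}{L+2}$, while
\[
\lambda ^{w}(X)\leq \lambda _{d-1}(X)\leq \frac{12}{L^{2}}.
\]
\end{theorem}

Since $\log n_{0}=O(L)$ for fixed $d$, we obtain for all large $n$ a complex with $n$ vertices, expansion at least $1-O(1/\log n)$ and spectral gap $O(1/\log ^{2}n)$.

\begin{proof}
Let $f\in C^{d-1}$. Define $b\in C^{d-2}$ by $b(\tau )=f(o,\tau )$ if $o\notin \tau$, and $b(\tau )=0$ otherwise. Replacing $f$ by $f-\delta b$, we may assume that $f$ vanishes on all faces containing $o$. Then $\delta f(o,\sigma )=f(\sigma )$ for every non-free $\sigma\not\ni o$.

Let $N_{i}$ be the number of faces of generation $i$ in the support of $f$, and $N_{\ast }$ the number of non-free faces in the support, so that $N_{L+1}\leq N_{\ast }$. Let $E_{i}$ be the number of $d$-simplices attached at step $i$ on which $\delta f\neq 0$. We have
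\[
|\delta f|=N_{\ast }+\sum_{i=0}^{L}E_{i}.
\]
If $f(\sigma )\neq 0$, then each simplex attached to $\sigma$ either belongs to the support of $\delta f$ or has a new face in the support of $f$. Different simplices have different new faces, whence
\[
r_{i}N_{i}\leq E_{i}+N_{i+1}\quad (0\leq i\leq L).
\]
Summing over $i<L$, and treating $i=L$ separately, we obtain
\begin{equation}
\sum_{i<L}N_{i}\leq \sum_{i<L}E_{i}+N_{L},\qquad LN_{L}\leq E_{L}+N_{\ast }\leq |\delta f|.  \label{count}
\end{equation}
It follows that $|f|\leq |\delta f|+2N_{L}\leq (1+2/L)|\delta f|$, which is the bound for $h_{d-1}$. The bound for $h^{u}$ follows from
\[
|X_{d}|\leq \tbinom{n-1}{d}+n_{0}\leq \tbinom{n}{d}=|X_{d-1}|.
\]
The degree of a face not containing $o$ is at most $3$ in generations $i<L$, equals $L+1$ in generation $L$, and is at most $2$ for non-free faces. By (\ref{count}),
\[
\sum_{f(\sigma )\neq 0}\deg \sigma \leq 3\sum_{i<L}E_{i}+(L+4)N_{L}+2N_{\ast }\leq \Big(3+\frac{4}{L}\Big)|\delta f|,
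\]
which gives the bound for $h^{w}$ because $d+1\geq 3$.

We now estimate the spectral gap. Orient the faces of $K$ inductively so that the boundary of each simplex attached to $\sigma$ is, up to sign, $\sigma$ minus the sum of its $d$ new faces. Define a real cochain by
\[
f=d^{-i}(1-i/L)\quad \text{on generation }i\leq L,
\]
and $f=0$ on all non-free faces. Then $\delta f=\pm d^{-i}/L$ on each of the $2(2d)^{i}$ simplices attached at step $i<L$, and $\delta f=0$ on all other simplices of $X$. With $\theta =2/d\leq 1$, we have
\[
\Vert \delta f\Vert _{2}^{2}=\frac{2}{L^{2}}\sum_{i<L}\theta ^{i},\qquad
\Vert f\Vert _{2}^{2}=\sum_{i<L}\theta ^{i}\Big(1-\frac{i}{L}\Big)^{2}\geq \frac{1}{3}\sum_{i<L}\theta ^{i},
\]
where the last step is Chebyshev's sum inequality.

By (\ref{simplex}), the orthogonal projection onto $B^{d-1}$ is $\frac{1}{n}\delta \delta ^{\ast }$. Each $(d-2)$-simplex lies in at most $n_{0}$ faces of the support of $f$, so that $\Vert \delta ^{\ast }f\Vert _{2}^{2}\leq dn_{0}\Vert f\Vert _{2}^{2}$ by the Cauchy--Schwarz inequality. Hence,
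\[
\dist(f,B^{d-1})^{2}=\Vert f\Vert _{2}^{2}-\frac{1}{n}\Vert \delta ^{\ast }f\Vert _{2}^{2}\geq \frac{1}{2}\Vert f\Vert _{2}^{2},
\]
and $\lambda _{d-1}(X)\leq 12/L^{2}$.
\end{proof}

The limiting value $1$ cannot be increased. On any $d$-complex with complete skeleton, a uniformly random cochain over $\F_{2}$ satisfies $\E|\delta f|=\frac{1}{2}|X_{d}|$. Its expected distance from $B^{d-1}$ is $(\frac{1}{2}-o(1))|X_{d-1}|$, because $\dim B^{d-1}=o(|X_{d-1}|)$. Therefore, $h^{u}(X;\F_{2})\leq 1+o(1)$ as $n\rightarrow \infty$.

\section{Complexes with expanding links}\label{SecLinks}

In Section \ref{SecComplete} the small eigenvalue is produced by a small part of an irregular complex. The next theorem shows that it can also occur in an almost regular complex with well-connected links.

\begin{theorem}\label{Tlinks}
There is an absolute constant $c>0$ such that, for every $\eta >0$ and all large $n$, there exists a pure $2$-complex $X$ with $1$-skeleton $K_{n,n,n}$ and the following properties.

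$(a)$ The degrees of any two edges differ by a factor of at most $1+\eta$.

$(b)$ The random walk on each vertex link has second largest eigenvalue at most $\frac{1}{2}+\eta$.

$(c)$ $\lambda ^{w}(X)\leq \eta$.

$(d)$ $h^{u}(X;A)\geq c$ and $h^{w}(X;A)\geq c$ for every abelian group $A$.
\end{theorem}

The proof occupies the rest of this section. We plant a cochain in a random complex, as was done over $\F_2$ in \cite{GW} for the opposite implication. Here the planted cochain is real and only approximately closed.

\subsection{Construction}

Fix a large integer $m$ and set $N=10m$. The symbol $o(1)$ refers to $n\rightarrow \infty$ with $N$ fixed. The constants in $O(\cdot )$ and the constants $c>0$ are absolute, provided $n$ is large in terms of $N$. All intervals consist of integers. Put
\[
\mathcal{T}=\{(x,y,z)\in \Z_{\geq 0}^{3}:x+y+z\in \{N-1,N\}\}.
\]
Then $|\mathcal{T}|=(N+1)^{2}$, and each coordinate of a uniform element of $\mathcal{T}$ has the law
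\[
\pi (x)=\frac{2(N-x)+1}{(N+1)^{2}},\qquad 0\leq x\leq N.
\]
Observe that $\pi \leq 2/N$ everywhere and $\pi \geq c/N$ on $[0,9m]$.

Take three disjoint sets $V_{1},V_{2},V_{3}$ of size $n$. Join all pairs from different sets, orient the edges as $V_{1}\rightarrow V_{2}\rightarrow V_{3}\rightarrow V_{1}$, and give each edge $e$ an independent label $\ell (e)$ with law $\pi$. Each $3$-cycle with labels $(x,y,z)\in \mathcal{T}$ is then filled with a triangle, independently, with probability
\[
\frac{\kappa }{\pi (x)\pi (y)\pi (z)},\qquad \kappa =(N+1)^{-6}.
\]
There are no other triangles.

A \emph{pattern} is a tripartite complex $F$ with at most five vertices, whose edges have labels in $[0,N]$ and whose triangles have label triples in $\mathcal{T}$. An \emph{embedding} is an injective simplicial map $F\rightarrow X$ that preserves parts and labels. For a vertex $a$ of $F$, let $\rho (F,a)>0$ be the product of the above probabilities over the edges and triangles of $F$ containing $a$. Given an embedding of $F-a$, each unused vertex of the appropriate part extends it with probability $\rho (F,a)$, independently of the others. By the Chernoff bound and a union bound, the following holds with probability tending to $1$.

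\medskip\noindent
(E) \emph{For all $F$ and $a$, every embedding of $F-a$ has $(1+o(1))\rho (F,a)n$ extensions to $F$.}
\medskip

We fix a complex $X$ satisfying (E), and use no other property of it. Each triple in $\mathcal{T}$ is carried by $(1+o(1))\kappa n^{3}$ triangles. Each edge has degree $(1+o(1))\kappa (N+1)^{2}n$, which proves $(a)$.

\subsection{Spectral estimates}

\begin{proof}[Proof of $(b)$]
Let $(x,y,z)$ be uniform in $\mathcal{T}$, and let $K$ be the reversible Markov kernel that gives the law of $z$ conditioned on $x$. We claim that its non-trivial eigenvalues have modulus at most $\frac{1}{2}+\frac{1}{N}$.

Put $S=x+y+z$. Given $S$ and $x$, the variable $z$ is uniform in $[0,S-x]$. Hence, for fixed $S$, the expectation $\E[z^{j}\mid S,x]$ is a polynomial in $x$ of degree $j$ with leading coefficient $(-1)^{j}/(j+1)$. These coefficients are the eigenvalues of the kernel conditioned on $S$. For a function $\varphi$ with mean $0$ and variance $1$ under $\pi$, it follows that
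\begin{align*}
|\E\,\varphi (x)\varphi (z)|&\leq \big|\E\Cov(\varphi (x),\varphi (z)\mid S)\big|+\Var\E[\varphi (x)\mid S]\\
&\leq \frac{1}{2}+\frac{\Cov(\varphi (x),S)^{2}}{\Var S}\leq \frac{1}{2}+\frac{\Var\E[S\mid x]}{\Var S}.
\end{align*}
Here we used that $S$ takes only two values. Since
\[
\Pr (S=N\mid x)=\frac{1}{2}+\frac{1}{2(2(N-x)+1)},
\]
we have $\Var\E[S\mid x]\leq \frac{1}{4(N+1)}$. Also $\Var S=\frac{N(N+2)}{4(N+1)^{2}}$, and the claim follows.

The link of $u\in V_{1}$ is an almost regular bipartite graph on $V_{2}\cup V_{3}$. Consider the symmetrized matrix of its two-step walk on $V_{2}$. Counting common neighbours by (E), we find that its entry at distinct vertices $v,\tilde{v}$ is
\begin{equation}
(1+o(1))\frac{K^{2}(x,\tilde{x})}{n\,\pi (\tilde{x})},\qquad x=\ell (uv),\quad \tilde{x}=\ell (u\tilde{v}).  \label{twostep}
\end{equation}
The diagonal entries are $o(1)$. Thus the matrix differs by $o(1)$ in operator norm from the matrix given by the fraction in (\ref{twostep}). Each label $x$ is taken by $(1+o(1))\pi (x)n$ vertices $v$, so the eigenvalues of the latter matrix are zeros and, up to $o(1)$, those of $K^{2}$. The second eigenvalue of the link is therefore at most $\frac{1}{2}+\frac{1}{N}+o(1)$. The other two parts are treated in the same way.
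\end{proof}

\begin{proof}[Proof of $(c)$]
Let $f(e)=\ell (e)-N/3$ on the oriented edges. Then $\delta f\in \{0,-1\}$ on cyclically oriented triangles, and $\Vert \delta f\Vert _{2}^{2}\leq |X_{2}|$. Let $g=f-b$ with $b\in B^{1}$. For $u,u'\in V_{1}$ and $v,\tilde{v}\in V_{2}$, the sum
\[
g(uv)-g(u'v)+g(u'\tilde{v})-g(u\tilde{v})
\]
equals the corresponding alternating sum of labels. By (E), its mean square is $(4+o(1))\Var\pi \geq cN^{2}$. On the other hand, this mean square is at most $16$ times the mean of $g^{2}$ over $V_{1}\times V_{2}$. Using $(a)$, we obtain $\sum_{e}g(e)^{2}\deg e\geq cN^{2}|X_{2}|$, whence $\lambda ^{w}(X)=O(N^{-2})$.
\end{proof}

\subsection{Coboundary expansion}

We shall repeatedly choose the labels of a pattern at random, and then choose an embedding uniformly. By (E), given the labels, the restriction of the embedding to any induced subpattern is uniform up to a factor $1+o(1)$. This has two consequences.

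\medskip\noindent
(E1) If the label triple of a triangle takes each value with probability $O(N^{-2})$, then its image takes each value with probability $O(1/|X_{2}|)$.

\medskip\noindent
(E2) Let $j$ vertices of the pattern span a complete bipartite graph in two of the parts. They are mapped to a given tuple of distinct vertices with probability $(1+o(1))n^{-j}q/\prod_{e}\pi (\ell (e))$. Here $e$ runs over the edges of that tuple, and $q$ is the probability of choosing their labels.

\begin{proof}[Proof of $(d)$]
Let $g$ be a $1$-cochain with values in $A$, and put $\eps =|\delta g|/|X_{2}|$. We say that an event is \emph{likely} if it fails with probability $O(\eps )$. By $(a)$, it suffices to show that $g$ agrees with a coboundary outside a proportion $O(\eps )$ of the edges. We may assume that $\eps$ is smaller than a suitable absolute constant.

For distinct $u,u'\in V_{1}$ and for $v\in V_{2}$, put
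\[
P(u,u',v)=g(uv)-g(u'v),\qquad t(u,u',v)=\ell (uv)-\ell (u'v).
\]
For $|t|\leq N$, let $G(u,u',t)$ be a most frequent value of $P(u,u',v)$ among the vertices $v$ with $t(u,u',v)=t$.

\medskip
\emph{Step 1.} We show that, for a uniform triple $(u,u',v)$, the identity
\begin{equation}
P(u,u',v)=G(u,u',t(u,u',v))  \label{PG}
\end{equation}
is likely. Choose $\tilde{v}$ uniformly among the vertices that give the same value of $t$ as $v$. The probability that (\ref{PG}) fails is at most the probability that $P(u,u',v)\neq P(u,u',\tilde{v})$, and only the case $v\neq \tilde{v}$ contributes. By (E) and (E2), we may obtain this quadruple from a pattern in which the labels $x,x',\tilde{x},\tilde{x}'$ of $uv,u'v,u\tilde{v},u'\tilde{v}$ satisfy $x-x'=\tilde{x}-\tilde{x}'=t$ and have probability
\[
\frac{\pi (x)\pi (x')\pi (\tilde{x})\pi (\tilde{x}')}{p(t)},\qquad p(t)=\sum_{j}\pi (j)\pi (j+t).
\]
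Interchanging $u$ and $u'$ if necessary, consider $t\geq 0$. Put $M=N+1-t$, $\alpha =N+1-x$ and $\tilde{\alpha}=N+1-\tilde{x}$, so that $\alpha ,\tilde{\alpha}\in [1,M]$. Choose $z$ uniformly in $[0,\min (\alpha ,\tilde{\alpha})-1]$. Add to the pattern a vertex $w$ of the third part, with
\[
\ell (wu)=z,\quad \ell (wu')=z+t,\quad \ell (vw)=N-x-z,\quad \ell (\tilde{v}w)=N-\tilde{x}-z,
\]
and the four triangles containing $w$. Each of them has label sum $N$. If $\delta g$ vanishes on all four, then
\begin{equation}
P(u,u',v)=g(wu')-g(wu)=P(u,u',\tilde{v}).  \label{pyramid}
\end{equation}

It remains to check the hypothesis of (E1). The terms with $0\leq j\leq (M-1)/2$ give $p(t)\geq cM^{2}/N^{3}$. Hence, each value of $(t,x,\tilde{x},z)$ has probability
\[
O\Big(\frac{\alpha \tilde{\alpha}}{N^{6}}\cdot \frac{N^{3}}{M^{2}}\cdot \frac{1}{\min (\alpha ,\tilde{\alpha})}\Big)=O\Big(\frac{1}{N^{3}M}\Big).
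\]
For fixed $t$, the labels of any one of the four triangles determine $z$ and one of $x,\tilde{x}$. Summing over the $M$ values of the other one, and then over $t$, we obtain $O(N^{-2})$, as required.

By (E2), the identity (\ref{PG}) remains likely in any pattern in which the law of $(\ell (uv),\ell (u'v))$ is $O(\pi \times \pi )$.

\medskip
\emph{Step 2.} Let $u,u',u_{0}\in V_{1}$ be uniform and distinct. Independently, let $x,x',x_{0}$ be independent with law $\pi$, and let $t$ be uniform in $[-7m,7m]$. We claim that both of the following are likely:
\begin{align}
G(u,u_{0},x-x_{0})-G(u',u_{0},x'-x_{0})&=G(u,u',x-x'),  \label{add}\\
G(u,u_{0},t)&=G(u,u_{0},t+1).  \label{shift}
\end{align}
For (\ref{add}), choose $v$ with labels $x,x',x_{0}$ on its edges to $u,u',u_{0}$, and apply (\ref{PG}) to the three terms of $P(u,u_{0},v)-P(u',u_{0},v)=P(u,u',v)$.

For (\ref{shift}), write $t_{\pm }=\max (\pm t,0)$, take $a,b$ independent and uniform in $[0,m]$, and use the pattern
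\begin{gather*}
\ell (uv)=a+t_{+},\qquad \ell (u\tilde{v})=a+t_{+}+1,\qquad \ell (u_{0}v)=\ell (u_{0}\tilde{v})=a+t_{-},\\
\ell (wu)=b+t_{-},\qquad \ell (wu_{0})=b+t_{+},\\
\ell (vw)=N-a-b-|t|,\qquad \ell (\tilde{v}w)=\ell (vw)-1,
\end{gather*}
with the four triangles containing $w$. The triangle $u_{0}\tilde{v}w$ has label sum $N-1$, and the other three have sum $N$. All four satisfy (E1), so that $P(u,u_{0},v)=P(u,u_{0},\tilde{v})$ is likely, as in (\ref{pyramid}). The label pairs of $(uv,u_0v)$ and of $(u\tilde v,u_0\tilde v)$ lie in $[0,9m]^{2}$ and take each value with probability $O(N^{-2})$. Thus (\ref{PG}) applies to both sides and gives (\ref{shift}).

\medskip
\emph{Step 3.} We show that
\begin{equation}
G(u,u_{0},t)=G(u,u_{0},r)  \label{const}
\end{equation}
is likely for independent uniform $t\in [-5m,6m]$ and $r\in [0,m]$. Iterating (\ref{shift}) would lose a factor $N$. We avoid this loss by self-correction, as in the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

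Fix $u_{0}$, and let $\eps _{0}$ be the sum of the conditional failure probabilities of (\ref{add}) and (\ref{shift}). The mean of $\eps _{0}$ over $u_{0}$ is $O(\eps )$. For a fixed $s\in [-6m,6m]$, put
\[
D_{s}(u,r)=G(u,u_{0},r)-G(u,u_{0},r-s).
\]
Take independent uniform $r,r'\in [0,m]$ and $a\in [s_{-},s_{-}+m]$. Each of the triples
\[
(a+r,\ a+r',\ a),\qquad (a+r,\ a+r',\ a+s)
\]
lies in $[0,8m]^{3}$ and takes each value with probability $O(N^{-3})$. Therefore, (\ref{add}) holds for both choices of $(x,x',x_{0})$ with probability $1-O(\eps _{0})$. The two right hand sides coincide, whence $D_{s}(u,r)=D_{s}(u',r')$ with probability $1-O(\eps _{0})$.

Here $u\neq u'$, but comparison with a further vertex gives the same bound for $u=u'$. Thus two independent copies of $D_{s}(u,r)$ agree with probability $1-O(\eps _{0})$. It follows that, for \emph{every} $s$, there is $\gamma (s)\in A$ such that
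\[
\Pr \big(D_{s}(u,r)\neq \gamma (s)\big)=O(\eps _{0}),
\]
and we can take $\gamma (0)=0$. By (\ref{shift}), for every $s\in[-6m,6m-1]$ we also have $D_{s+1}(u,r)=D_{s}(u,r)$ with probability $1-O(\eps _{0})$. If $\eps _{0}$ is below an absolute constant, these statements force $\gamma (s+1)=\gamma (s)$, and so $\gamma \equiv 0$. Hence, $\Pr (D_{s}(u,r)\neq 0)=O(\eps _{0})$ for all $s$. For larger $\eps _{0}$ this bound is trivial. Averaging over $u_{0}$ and $s$, and substituting $t=r-s$, we obtain (\ref{const}).

\medskip
\emph{Step 4.} Consider the complete bipartite pattern on $u,u',u_{0}$ and $v,\tilde{v}$ with independent labels. The two labels at $u_{0}$ are uniform in $[4m,5m]$, and the other four have law $\pi$. Then $t(u,u_{0},v)$ lies in $[-5m,6m]$ and takes each value with probability $O(1/N)$. Let $r\in [0,m]$ be uniform and independent. By (\ref{PG}) and (\ref{const}), it is likely that
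\[
P(u,u_{0},v)=G(u,u_{0},r)=P(u,u_{0},\tilde{v}),
\]
and the same holds with $u'$ in place of $u$. Subtracting, we obtain
\[
g(uv)=g(u\tilde{v})+g(u'v)-g(u'\tilde{v}).
\]
By (E2), this identity is likely for uniform $u\neq u'$ and $v\neq \tilde{v}$. It is trivial if $u=u'$ or $v=\tilde{v}$. Fix the best pair $(u',\tilde{v})$, and repeat the argument with the parts permuted cyclically. We obtain functions $a_{i},b_{i}:V_{i}\rightarrow A$ such that
\begin{equation}
\begin{gathered}
g(uv)=a_{1}(u)+b_{2}(v),\qquad g(vw)=a_{2}(v)+b_{3}(w),\\
g(wu)=a_{3}(w)+b_{1}(u)
\end{gathered}
\label{split}
\end{equation}
outside a proportion $O(\eps )$ of the edges.

\medskip
\emph{Step 5.} Put $e_{i}=a_{i}+b_{i}$. By (\ref{split}) and $(a)$,
\[
e_{1}(u)+e_{2}(v)+e_{3}(w)=0
\]
outside a proportion $O(\eps )$ of the triangles. Apply (E1) to the pattern formed by two triangles $uvw$, $u'vw$ carrying the same uniform triple from $\mathcal{T}$. We find that $e_{1}(u)=e_{1}(u')$ is likely for uniform $u,u'$. By symmetry, each $e_{i}$ equals a constant $\gamma _{i}$ outside a proportion $O(\eps )$ of $V_{i}$. Since $\eps$ is small, some triangle avoids all the exceptions, whence $\gamma _{1}+\gamma _{2}+\gamma _{3}=0$.

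Define $\beta =-a_{1}$ on $V_{1}$, $\beta =b_{2}$ on $V_{2}$, and $\beta =b_{3}+\gamma _{2}$ on $V_{3}$. Then (\ref{split}) gives $g=\delta \beta$ outside a proportion $O(\eps )$ of the edges. This proves $(d)$ with a constant independent of $N$. Taking $N$ large in terms of $\eta$ completes the proof of Theorem \ref{Tlinks}.
\end{proof}

\section{Complexes of bounded degree}\label{SecBounded}

In this section we modify a given complex $Y$ so as to destroy its spectral gap while keeping its expansion. The constants $c,C>0$ may depend on the fixed parameters of each statement, but not on the size of the complex, on $A$ or on $p$.

\subsection{Realization of linear systems}

An integer matrix is called \emph{$R$-bounded} if the sum of the absolute values in each row and in each column is at most $R$. Such a matrix and its transpose increase the Hamming norm and every $\ell ^{p}$-norm by a factor of at most $R$. Two based chain complexes over $\Z$ are \emph{$R$-equivalent} if there is a chain homotopy equivalence between them that preserves the augmentations and whose maps and homotopies are all $R$-bounded. The definition of $h_{k}$ applies to based complexes without change.

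\begin{lemma}\label{Ltransfer}
Let $\mathcal{C}$ and $\mathcal{C}'$ be $R$-equivalent.

$(a)$ For each of the above norms, $h_{k}(\mathcal{C})^{-1}\leq R^{2}h_{k}(\mathcal{C}')^{-1}+R$.

$(b)$ Let $\eps \leq (2R)^{-2}$. If $\delta ^{\ast }\delta$ has $j$ eigenvalues in $(0,\eps ]$ on the $k$-cochains of $\mathcal{C}'$, then it has at least $j$ eigenvalues in $(0,4R^{4}\eps ]$ on the $k$-cochains of $\mathcal{C}$.
\end{lemma}

\begin{proof}
Let $F$ map the cochains of $\mathcal{C}$ to those of $\mathcal{C}'$, let $G$ be its homotopy inverse, and write $\mathrm{id}-GF=\delta H+H\delta$. Both $F$ and $G$ preserve $B^{k}$ and $Z^{k}$. Therefore,
\[
\dist(f,B^{k})\leq R\,\dist(Ff,B^{k})+R\Vert \delta f\Vert ,
\]
and $(a)$ follows from $\Vert \delta Ff\Vert \leq R\Vert \delta f\Vert$.

For $(b)$, let $x$ belong to the span of the $j$ eigenvectors. The same estimate, with the complexes interchanged and $Z^{k}$ in place of $B^{k}$, gives
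\[
\Vert x\Vert _{2}=\dist(x,Z^{k})\leq R\,\dist(Gx,Z^{k})+\tfrac{1}{2}\Vert x\Vert _{2}.
\]
Hence, $x\mapsto Gx$ is injective modulo $Z^{k}$, and
\[
\Vert \delta Gx\Vert _{2}\leq R\sqrt{\eps }\,\Vert x\Vert _{2}\leq 2R^{2}\sqrt{\eps }\,\dist(Gx,Z^{k}).
\]
The min-max principle finishes the proof.
\end{proof}

Let $Y$ be a connected complex, and let $T$ be an integer matrix with set of rows $Q$ and set of columns $U$. We say that $T$ is \emph{$R$-local on $Y$} if it is $R$-bounded and there is a map $\iota :Q\sqcup U\rightarrow Y_{0}$, with fibres of size at most $R$, such that $\iota (q)$ and $\iota (u)$ are at distance at most $R$ whenever $T_{qu}\neq 0$. Denote by $T[k]$ the chain complex $\Z^{Q}\rightarrow \Z^{U}$ in degrees $k+1$ and $k$ whose coboundary operator is $T$.

\begin{lemma}\label{Lrealize}
Let $Y$ be connected, of dimension at most $d$, with vertex degrees at most $D$. Let $T_{1},\dots ,T_{d-1}$ be $R$-local on $Y$ (empty matrices are allowed). Then there is a complex $\widehat{X}\supset Y$ whose chain complex is $C$-equivalent to
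\begin{equation}
C_{\ast }(Y)\oplus T_{1}[1]\oplus \dots \oplus T_{d-1}[d-1],  \label{sum}
\end{equation}
where $C=C(d,D,R)$. Its $d$-skeleton $X$ is pure, has at most $C|Y_{0}|$ vertices and has vertex degrees at most $C$. The link of each non-empty simplex of $X$ has vanishing reduced cohomology below its dimension, with any coefficients.
\end{lemma}

We call such a complex $X$ an \emph{extension} of $Y$. In degrees $k\leq d-1$, it has the same constants $h_{k}$ and the same operators $\delta ^{\ast }\delta$ as $\widehat{X}$. Its links have bounded size, so the last property makes them uniform coboundary expanders.

\begin{proof}
Consider one matrix $T=T_{k}$; the others are handled simultaneously, with different new vertices. For each $u\in U$, attach to $Y$ at the vertex $\iota (u)$ a copy $S_{u}$ of the boundary of a $(k+1)$-simplex. For $q\in Q$, let $K_{q}$ be the union of the spheres $S_{u}$ with $T_{qu}\neq 0$ and of a subtree of $Y$ of bounded size that contains $\iota (q)$ and their base points.

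The complex $K_{q}$ is homotopy equivalent to a wedge of $k$-spheres. Hence, the cycle $z_{q}=\sum_{u}T_{qu}[S_{u}]$ is represented by a simplicial map from a triangulated $k$-sphere to $K_{q}$. Let $M_{q}$ be the simplicial mapping cylinder of this map, with a cone over the source sphere. It has dimension $k+1$ and contains $K_{q}$ as an induced subcomplex. The homology of the pair $(M_{q},K_{q})$ is $\Z$ in degree $k+1$ and zero otherwise, and it is generated by a chain $c_{q}$ with $\partial c_{q}=z_{q}$. There are only boundedly many isomorphism types of pairs $(K_{q},z_{q})$, and we make all choices once for each type. Glue each $M_{q}$ along $K_{q}$, using new vertices, and denote the result by $X'$. It has bounded degrees and at most $C|Y_{0}|$ vertices.

The quotient of $C_{\ast }(M_{q})$ by the subcomplex $C_{\ast }(K_{q})\oplus \Z c_{q}$ is acyclic. It is also free, because $c_{q}$ generates the kernel of the top relative boundary map. Therefore, $C_{\ast }(M_{q})$ retracts onto this subcomplex by a chain homotopy that vanishes on the subcomplex. In the same way, $C_{\ast }(S_{u})$ retracts onto the span of its base point and $[S_{u}]$. These retractions are stationary on the parts along which we glue, so they fit together. Applying first those of all $M_{q}$ and then those of all $S_{u}$, we obtain a $C$-equivalence between $C_{\ast }(X')$ and (\ref{sum}).

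Finally, let $\widehat{X}$ have the vertex set $X_{0}'\times \{0,\dots ,d\}$, a set of vertices being a simplex if its projection is a simplex of $X'$. Identify $X'$ with the layer $0$. The projection onto this layer is contiguous to the identity, and the prism operator gives a bounded homotopy between them. Every non-empty simplex with at most $d$ vertices misses some copy of one of its vertices, and its link in $\widehat{X}$ is a cone with that copy as apex. This implies the purity of $X$ and the assertion about its links.
\end{proof}

Note that $h_{k}$ of a direct sum is the minimum of the constants of the summands.

\subsection{Exponentially small eigenvalues}

The next proof uses a telescope of maps of degree $m$. Such telescopes are a known source of large torsion \cite{Ne} and of exponentially small eigenvalues \cite{BMN}. The point here is that they have no effect on expansion modulo $m$.

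\begin{theorem}\label{Tfinite}
Fix $d\geq 2$, $m\geq 2$ and $D$. Let $Y$ be a connected complex of dimension at most $d$, with $n$ vertices of degree at most $D$, and let $C\leq L\leq n$ be an integer. Then $Y$ has an extension $X$ with the following properties.

$(a)$ If $mA=0$ and $0\leq k\leq d-1$, then $h_{k}(X;A)\geq c\min (h_{k}(Y;A),1)$.

$(b)$ For each $1\leq k\leq d-1$, the operator $\delta ^{\ast }\delta$ on the real $k$-cochains of $X$ has at least $n/L$ eigenvalues in $(0,Cm^{-2L}]$.
\end{theorem}

\begin{proof}
Define an $L\times L$ matrix $J$ by
\[
(Jx)_{i}=x_{i}-mx_{i+1}\quad (i<L),\qquad (Jx)_{L}=x_{L}.
\]
If $mA=0$, then $J$ acts on $A^{L}$ as the identity. Over $\R$ it is invertible and maps the vector $x_{i}=m^{L-i}$ to a unit vector. Thus $J^{\ast }J$ has an eigenvalue in $(0,m^{2-2L}]$.

A walk around a spanning tree of $Y$ is a sequence of $2n-1$ vertices in which each vertex occurs at most $D+1$ times. It contains $\lceil n/L\rceil$ disjoint segments with $L$ terms. Hence, the direct sum $T$ of $\lceil n/L\rceil$ copies of $J$ is $C$-local on $Y$. Apply Lemma \ref{Lrealize} with $T_{1}=\dots =T_{d-1}=T$. Over $A$, all the expansion constants of $T[k]$ are at least $1$. Both claims now follow from Lemma \ref{Ltransfer}.
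\end{proof}

The count in $(b)$ is optimal up to a constant factor, by the argument of L\"{u}ck \cite{Lu}. On any complex of bounded degree with $O(n)$ vertices, the positive eigenvalues of $\delta ^{\ast }\delta$ are bounded above and their product is a positive integer. Consequently, at most $Cn/\log (1/\eps )$ of them lie in $(0,\eps ]$, and none is smaller than $e^{-Cn}$.

\begin{corollary}\label{Cexp}
For every $d\geq 2$ there are arbitrarily large pure $d$-complexes $X$ of bounded vertex degree such that $h_{k}(X;\F_{2})\geq c$ for $0\leq k\leq d-1$, and
\[
\lambda _{k}(X)\leq e^{-c|X_{0}|}\quad \text{for }1\leq k\leq d-1.
\]
\end{corollary}

\begin{proof}
There exist arbitrarily large $d$-complexes $Y$ of bounded vertex degree with $h_{k}(Y;\F_{2})\geq c$ for all $0\leq k\leq d-1$. This is a theorem of Chapman and Lubotzky \cite{CL} for $d=2$, and of the preprint \cite{OA} for $d\geq 3$. Apply Theorem \ref{Tfinite} with $m=2$ and $L=n$.
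\end{proof}

This corollary is the only place where \cite{CL} and \cite{OA} are used.

\subsection{Arbitrary coefficients and $\ell ^{p}$-norms}

Let $\Gamma _{L}$ be the rooted tree of depth $L\geq 2$ in which every vertex other than a leaf has four children. Let $T$ be the matrix that sends $x=(x_{v})_{v\in \Gamma _{L}}$ to the following collection of values:
\begin{itemize}
\item $x_{u}-2x_{v}$, for each vertex $u$ and each child $v$ of $u$;
\item $x_{v}$, for $v$ the root or a leaf.
\end{itemize}

\begin{lemma}\label{Ltree}
We have $|Tx|\geq \frac{3}{4}|x|$ over every abelian group, and
\[
\Vert Tx\Vert _{p}\geq \frac{1}{4}\Big|\frac{1}{p}-\frac{1}{2}\Big|\,\Vert x\Vert _{p}\qquad (1\leq p\leq \infty )
\]
over $\R$. On the other hand, $T^{\ast }T$ has an eigenvalue in $(0,4\pi ^{2}/L^{2}]$.
\end{lemma}

\begin{proof}
Let $N_{i}$ be the number of non-zero values of $x$ at level $i$, and $E_{i}$ the number of non-zero values $x_{u}-2x_{v}$ with $u$ at level $i$. Then $4N_{i}\leq E_{i}+N_{i+1}$ for $i<L$. Summation gives
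\[
3|x|\leq \sum_{i<L}E_{i}+4N_{L}\leq 4|Tx|.
\]
In particular, $T$ is injective.

Let $a_{i}$ be the $\ell ^{p}$-norm of $x$ at level $i$, with $a_{-1}=a_{L+1}=0$. For $0\leq i<L$, let $e_{i}$ be the $\ell ^{p}$-norm of the values $x_{u}-2x_{v}$ with $u$ at level $i$. Put also $e_{-1}=a_{0}$ and $e_{L}=a_{L}$. The triangle inequality gives
\[
|4^{1/p}a_{i}-2a_{i+1}|\leq 4e_{i}\qquad (-1\leq i\leq L).
\]
Taking the $\ell ^{p}$-norm in $i$, we obtain $|4^{1/p}-2|\,\Vert x\Vert _{p}\leq 4\Vert Tx\Vert _{p}$. It remains to note that $|4^{1/p}-2|\geq |1/p-1/2|$.

Finally, for the function $x_{v}=2^{-i}\sin (\pi i/L)$, where $i$ is the level of $v$, we have
\[
\Vert Tx\Vert _{2}^{2}=4\sum_{i<L}\Big(\sin \frac{\pi (i+1)}{L}-\sin \frac{\pi i}{L}\Big)^{2}=16\sin ^{2}\frac{\pi }{2L}\,\Vert x\Vert _{2}^{2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{Tlp}
Fix $d\geq 2$, $D$ and $\eta >0$. Let $Y$ be a complex of dimension at most $d$, with a sufficiently large number $n$ of vertices, all of degree at most $D$. Assume that either $h_{0}(Y;\F_{2})\geq \eta$ or $Y=\Gamma _{L}$ for some $L$. Then $Y$ has an extension $X$ such that, for all $0\leq k\leq d-1$, all abelian groups $A$ and all $1\leq p\leq \infty$,
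\begin{align*}
h_{k}(X;A)&\geq c\min \big(h_{k}(Y;A),1\big),\\
h_{k}(X;\ell ^{p})&\geq c\min \Big(h_{k}(Y;\ell ^{p}),\Big|\frac{1}{p}-\frac{1}{2}\Big|\Big),
\end{align*}
while $\lambda _{d-1}(X)\leq C/\log ^{2}n$.
\end{theorem}

\begin{proof}
We first show that $T$ is $C$-local on $Y$ for some $L\geq c\log n$. If $Y=\Gamma _{L}$, this is clear.

Let $h_{0}(Y;\F_{2})\geq \eta$. Passing to the $1$-neighbourhood enlarges any set of at most $n/2$ vertices by a factor of at least $1+\eta /D$. Join two vertices if their distance in $Y$ is at most $R$. For a suitable $R=R(D,\eta )$, every set $S$ with $|S|\leq n/14$ then has at least $6|S|$ neighbours. By the theorem of Friedman and Pippenger \cite{FP}, a non-empty graph in which every set $S$ with $|S|\leq 2t-2$ has at least $(r+1)|S|$ neighbours contains every tree with at most $t$ vertices and maximal degree at most $r$. Taking $r=5$, we find a copy of $\Gamma _{L}$ with $L\geq c\log n$, as required.

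Now apply Lemma \ref{Lrealize} with $T_{d-1}=T$ and the other matrices empty. The estimates follow from Lemmas \ref{Ltransfer} and \ref{Ltree}.
\end{proof}

\begin{example}
Let $Y=\Gamma _{L}$. On a tree every cochain of positive degree is a coboundary, so that $h_{k}(Y)=\infty$ for $k\geq 1$ in all the norms. We obtain a sequence of $d$-complexes of bounded degree on which (\ref{basic}) holds uniformly in degrees $1\leq k\leq d-1$, over all abelian groups and in $\ell ^{p}$ for each fixed $p\neq 2$, but on which $\lambda _{d-1}\rightarrow 0$. For graphs of bounded degree, by contrast, the $\ell ^{p}$-inequalities with $1\leq p<\infty$ are all equivalent \cite{Ma}.
\end{example}

\addcontentsline{toc}{section}{References}
{\footnotesize
\begin{thebibliography}{99}

\bibitem{BMN} M.~Black, W.~Maxwell, A.~Nayyeri, An incremental span-program-based algorithm and the fine print of quantum topological data analysis, Proceedings of TQC 2023.

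\bibitem{BLR} M.~Blum, M.~Luby, R.~Rubinfeld, Self-testing/correcting with applications to numerical problems, J. Comput. System Sci. 47 (1993), 549--595.

\bibitem{CL} M.~Chapman, A.~Lubotzky, Stability of homomorphisms, coverings and cocycles II: examples, applications and open problems, arXiv:2311.06706.

\bibitem{DK} D.~Dotterrer, M.~Kahle, Coboundary expanders, J. Topol. Anal. 4 (2012), 499--514.

\bibitem{FP} J.~Friedman, N.~Pippenger, Expanding graphs contain all small trees, Combinatorica 7 (1987), 71--76.

\bibitem{Ga} H.~Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, Ann. of Math. 97 (1973), 375--423.

\bibitem{GLYZ} A.~Grigor'yan, Y.~Lin, S.-T.~Yau, H.~Zhang, Eigenvalues of the Hodge Laplacian on digraphs, arXiv:2406.09814.

\bibitem{Gr} M.~Gromov, Singularities, expanders and topology of maps. Part 2, Geom. Funct. Anal. 20 (2010), 416--526.

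\bibitem{GW} A.~Gundert, U.~Wagner, On eigenvalues of random complexes, Israel J. Math. 216 (2016), 545--582; arXiv:1411.4906.

\bibitem{LM} N.~Linial, R.~Meshulam, Homological connectivity of random $2$-complexes, Combinatorica 26 (2006), 475--487.

\bibitem{Lu} W.~L\"{u}ck, Approximating $L^{2}$-invariants by their finite-dimensional analogues, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem{Ma} J.~Matou\v{s}ek, On embedding expanders into $\ell _{p}$ spaces, Israel J. Math. 102 (1997), 189--197.

\bibitem{Ne} A.~Newman, Small simplicial complexes with prescribed torsion in homology, Discrete Comput. Geom. 62 (2019), 433--460.

\bibitem{OA} OpenAI, Bounded-degree coboundary expanders in every dimension, preprint, September 2026, github.com/openai/math.

\bibitem{SKM} J.~Steenbergen, C.~Klivans, S.~Mukherjee, A Cheeger-type inequality on simplicial complexes, Adv. in Appl. Math. 56 (2014), 56--77; arXiv:1209.5091.

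\end{thebibliography}
}

\end{document}
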